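\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{LW}{The Lang--Weil estimate}

\newcommand{\FF}{\mathbb F}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Locally repeated values: a short proof]
{A short proof of Rudnick's theorems on locally repeated values over $\fq[T]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rudnick determined how often the divisor function, or the Euler totient
function, takes the same value at $r$ shifts of a polynomial over a large
finite field. We give a short proof of both results, including the
independence of cycle structures of shifted polynomials on which they rest.
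Independence comes from the irreducibility of a variety of roots, which we
prove in all characteristics at once by finding a smooth fixed point of each
transposition. The probability that $r$ random permutations have the same
cycle structure is read off from a single identity.
\end{abstract}

\maketitle

\section{Introduction}

How often does an arithmetic function take the same value at neighbouring
arguments? Over the integers this question has led to several long-standing
conjectures. Rudnick \cite{R} formulated their analogues for polynomials over
a finite field $\fq$ and proved them as $q\to\infty$. The purpose of this note
is to give a simpler proof of his theorems.

\subsection{The problems over the integers}
Erd\H{o}s and Mirsky \cite{EM} asked whether $d(m)=d(m+1)$ infinitely often,
and Heath-Brown \cite{HB} showed that this is so. Erd\H{o}s, Pomerance and
S\'ark\"ozy \cite{EPS} predicted that the number of solutions $m\leq x$ has
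order $x/\sqrt{\log\log x}$. For the equation $\varphi(m)=\varphi(m+k)$ with
$k\geq 2$ even, Graham, Holt and Pomerance \cite{GHP} predicted a count
asymptotic to a constant multiple of $x/(\log x)^2$. In the results below,
$q^n$ stands in for $x$ and $n$ for $\log x$.

\subsection{Divisor functions over $\fq[T]$}
Fix $r\geq 2$, and write $M_n$ for the monic polynomials of degree $n$ in
$\fq[T]$. Throughout, $a_1,\dots,a_r\in\fq[T]$ are distinct and of degree less
than $n$; they may vary arbitrarily with $q$ and $n$. For an arithmetic
function $\alpha$, put
$$
S_\alpha(\vec a;n,q)=\#\{f\in M_n:\alpha(f+a_1)=\dots=\alpha(f+a_r)\}.
$$
Let $\omega(f)$ and $\Omega(f)$ count the prime factors of $f$ without and
with multiplicity, and let $d_k(f)$, $k\geq2$, count its ordered
factorizations into $k$ monic polynomials.

\begin{theorem}[Rudnick]\label{thm:div}
For $\alpha=\omega$, $\Omega$ or $d_k$, as $n\to\infty$,
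$$
\lim_{q\to\infty}\frac{S_\alpha(\vec a;n,q)}{q^n}\sim
\frac{c_r}{(\log n)^{(r-1)/2}},\qquad c_r=\frac1{(2\pi)^{(r-1)/2}\sqrt r}.
$$
\end{theorem}

As in \cite{R}, the two limits are taken in turn. Denote by $E_r(n)$ the
probability that $r$ independent uniform elements of $S_n$ have equally many
cycles.

\begin{theorem}\label{thm:divq}
Let $n\geq1$, with $q$ odd if $n=2$. For $\alpha=\omega$, $\Omega$ or $d_k$,
$$
S_\alpha(\vec a;n,q)=E_r(n)q^n+O_{n,r}(q^{n-1/2}).
$$
\end{theorem}

Theorem~\ref{thm:div} then follows from
\begin{equation}\label{eq:E}
E_r(n)\sim c_r(\log n)^{-(r-1)/2},\qquad n\to\infty.
\end{equation}

\subsection{The totient function over $\fq[T]$}
Let $\varphi(f)=\#(\fq[T]/(f))^\times$. Denote by $W_r(n)$ the probability
that $r$ independent uniform elements of $S_n$ are all conjugate, and
put\footnote{The introduction of \cite{R} starts this sum at $m=1$. Its
appendix and its numerical values include the term $m=0$, as is correct.}
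$$
A_r=\sum_{m\geq0}W_r(m),\qquad W_r(0)=1.
$$

\begin{theorem}[Rudnick]\label{thm:phi}
As $n\to\infty$,
$$
\lim_{q\to\infty}\frac{S_\varphi(\vec a;n,q)}{q^n}\sim\frac{A_r}{n^r}.
$$
\end{theorem}

Here the statement for fixed $n$ is the following.

\begin{theorem}\label{thm:phiq}
Let $n\geq1$, with $q$ odd if $n=2$. Then
$$
S_\varphi(\vec a;n,q)=W_r(n)q^n+O_{n,r}(q^{n-1/2}).
$$
\end{theorem}

It reduces Theorem~\ref{thm:phi} to
\begin{equation}\label{eq:W}
W_r(n)\sim A_rn^{-r},\qquad n\to\infty.
\end{equation}
In \cite{R}, Theorems~\ref{thm:divq} and~\ref{thm:phiq} are stated without the
restriction at $n=2$. We show in \S\ref{sec:disc} that it cannot be dropped.
It has no effect on Theorems~\ref{thm:div} and~\ref{thm:phi}.

\subsection{Earlier proofs and the present one}
The main difficulty is that the cycle structures of $f+a_1,\dots,f+a_r$ must be
shown to become independent as $q\to\infty$ (Theorem~\ref{thm:indep}). Rudnick
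quotes this from Andrade, Bary-Soroker and Rudnick \cite{ABR}, who apply an
explicit Chebotarev theorem to Bary-Soroker's computation of a Galois group
\cite{BS}. That computation needs the independence of discriminants modulo
squares, based on \cite{CR}, and a separate analysis of Berlekamp
discriminants in characteristic~$2$, due to Carmon \cite{C}. Entin \cite{En}
later treated such questions in a unified way, through the monodromy of
hyperplane sections of curves. He combines double transitivity with a
transposition coming from a simple tangency to just one component.

We prove independence directly. As in Entin's argument, we let just one of
the $r$ polynomials degenerate. But we work on the variety of all their roots,
where every transposition then has a smooth fixed point on every component.
This gives irreducibility immediately. It requires no Galois or monodromy
group, no transitivity argument, no control of the type of degeneration, and
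no special treatment of characteristic~$2$. The only deep input is the general
Lang--Weil estimate, which also underlies the earlier proofs. Varieties of
roots and their twisted point counts are standard; see Hast and Matei
\cite{HM}, Bary-Soroker and Stix \cite{BSS}, and, for the use of a linear
substitution, Matera, P\'erez and Privitelli \cite{MPP}.

For $r=2$, \eqref{eq:W} is due to Flajolet, Fusy, Gourdon, Panario and Pouyanne
\cite{FFGPP}, who used singularity analysis. Blackburn, Britnell and Wildon
\cite{BBW} gave an elementary, computer-assisted induction. For general $r$,
\cite{R} sketches the analytic method, and Peled's appendix to that paper gives
an induction over three classes of partitions. Those elementary proofs show
that the main term comes from one long cycle. We keep this idea, but delete a
cycle chosen in proportion to its length, a familiar device for random
permutations (see \cite{ABT}). This removes the need for separate estimates on
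permutations with many cycles or only short ones. Finally, \eqref{eq:E}, due to
Wilf \cite{W} for $r=2$, is obtained in \cite{R} from an $(r-1)$-dimensional
integral. We use instead the classical one-dimensional proof of the local
limit theorem.

\section{Shifted polynomials and the Erd\H{o}s--Mirsky problem}

\subsection{Background}
A partition $\lambda\vdash n$ is recorded by the numbers $\lambda_j$ of its
parts equal to $j$, so that $\sum_j j\lambda_j=n$. The proportion of
permutations in $S_n$ with cycle structure $\lambda$ is
\begin{equation}\label{eq:cauchy}
p(\lambda)=\prod_j\frac1{j^{\lambda_j}\lambda_j!},
\end{equation}
and each of them has a centralizer of order $1/p(\lambda)$. For squarefree
$f\in M_n$, the degrees of the prime factors form a partition $\lambda(f)$.
This is the cycle structure of the Frobenius map $z\mapsto z^q$ on the roots
of $f$.

Call $f\in M_n$ \emph{good} if all the $f+a_i$ are squarefree. At most
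$q^{n-1}$ elements of $M_n$ fail to be squarefree, so at most $rq^{n-1}$ fail
to be good. We will prove the following form of \cite[Theorem 1.4]{ABR}.

\begin{theorem}\label{thm:indep}
Let $n\geq1$, with $q$ odd if $n=2$, and let
$\lambda^{(1)},\dots,\lambda^{(r)}\vdash n$. The number of good $f\in M_n$
with $\lambda(f+a_i)=\lambda^{(i)}$ for all $i$ is
$$
p(\lambda^{(1)})\cdots p(\lambda^{(r)})\,q^n+O_{n,r}(q^{n-1/2}).
$$
\end{theorem}

We assume $n\geq3$, leaving the smaller degrees to \S\ref{sec:disc}. Let $K$
be an algebraic closure of $\fq$. We use three textbook facts
\cite[Chapters 1--2]{Sh}.
\begin{itemize}
\item[(a)] Every irreducible component of a set defined by $m$ equations in
$K^N$ has dimension at least $N-m$.
\item[(b)] The image of a finite morphism is closed and has the same dimension
as the source.
\item[(c)] A point at which the $m$ defining equations have Jacobian of rank
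$m$ is smooth, and so lies on only one irreducible component.
\end{itemize}
For a vector $u$, write $u^q$ for its coordinatewise $q$-th power.

\begin{LW}[\cite{LW}]
Let $Z\subset K^N$ be the zero set of $m$ polynomials over $K$ of degree at most
$D$. If $Z$ is irreducible of dimension $d$ and is stable under $u\mapsto u^q$,
then
$$
\#(Z\cap\fq^N)=q^d+O_{N,m,D}(q^{d-1/2}).
$$
\end{LW}

Stability means that $Z$ is defined over $\fq$. The constant is usually
expressed in terms of $\deg Z$, which is at most $D^m$ by B\'ezout's
inequality.

\subsection{The variety of roots}
For $y\in K^n$ put $P_y(T)=\prod_{j=1}^n(T-y_j)$, and define
$$
X=\{x=(x_1,\dots,x_r)\in(K^n)^r:P_{x_1}-a_1=\dots=P_{x_r}-a_r\}.
$$
For $x\in X$ let $f_x$ be the common value, so that $x_i$ lists the roots of
$f_x+a_i$. The group $\Gamma=(S_n)^r$ acts on $X$ by reordering these lists,
and the fibres of $x\mapsto f_x$ are exactly its orbits.

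\begin{lemma}\label{lem:deg}
Given finitely many nonzero $b_l\in K[T]$ of degree less than $n$, there is a
monic $g\in K[T]$ of degree $n$ which has a multiple root, while every $g+b_l$
has only simple roots.
\end{lemma}

\begin{proof}
After translating $T$, we may assume that $b_l(0)\neq0$ for all $l$. Choose a
monic $h$ of degree $n$, divisible by $T^3$, such that $T^3$ has nonzero
coefficient in every $h+b_l$. For $n=3$ take $h=T^3$; for $n>3$ take
$h=T^n+eT^3$, avoiding finitely many $e\in K$.

The Laurent polynomial $R_l=(h+b_l)/T^2$ has a nonzero linear term, so
$R_l'\neq0$, whatever the characteristic. Hence $R_l$ has finitely many
critical values on $K^\times$. Take $c\in K$ which is not a critical value of
any $R_l$, and put $g=h-cT^2$. Then $T^2\mid g$, while $g+b_l=T^2(R_l-c)$ is
nonzero at $0$ and has no multiple root in $K^\times$.
\end{proof}

\begin{proposition}\label{prop:irr}
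$X$ is irreducible of dimension $n$.
\end{proposition}

\begin{proof}
Let $Y$ be an irreducible component of $X$, and fix an index $i$. The set $X$
is defined by the $n(r-1)$ equations obtained by comparing coefficients in
\begin{equation}\label{eq:X}
P_{x_l}=P_{x_i}+a_l-a_i,\qquad l\neq i.
\end{equation}
So $\dim Y\geq n$, by (a). Each entry of $x_l$ is a root of the monic
polynomial on the right of \eqref{eq:X}, so the projection $Y\to K^n$,
$x\mapsto x_i$, is finite. By (b), $\dim Y=n$ and this projection is onto.

Let $\tau$ be any transposition in the $i$-th factor of $\Gamma$. Take $g$
from Lemma~\ref{lem:deg}, with $b_l=a_l-a_i$ for $l\neq i$. List its roots as
a vector $y$ with equal entries in the two places exchanged by $\tau$, and
choose $x\in Y$ with $x_i=y$. Then $\tau x=x$, so $x$ lies on both of the
components $Y$ and $\tau Y$.

For $l\neq i$ the entries of $x_l$ are distinct, being the roots of $g+b_l$.
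At a vector $z$ with distinct entries, the $n$ polynomials
$$
\frac{\partial P_z}{\partial z_j}=-\prod_{k\neq j}(T-z_k)
$$
are linearly independent, as evaluation at $z_1,\dots,z_n$ shows. Thus the
Jacobian of \eqref{eq:X} with respect to the $x_l$, $l\neq i$, which is block
diagonal, is invertible at $x$. By (c), $\tau Y=Y$.

As $i$ varies these transpositions generate $\Gamma$, so $Y$ is
$\Gamma$-stable. Given $x'\in X$, choose $x\in Y$ with $x_1=x_1'$. Then
$f_x=f_{x'}$, and so $x'\in\Gamma x\subset Y$. Hence $X=Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:indep}}
Choose $\gamma=(\gamma_1,\dots,\gamma_r)\in\Gamma$, where $\gamma_i$ has cycle
structure $\lambda^{(i)}$. We count the set
$$
X_\gamma=\{x\in X:x^q=\gamma x\}
$$
in two ways.

On a cycle of $\gamma$ of length $d$, name the coordinates
$z_0,\dots,z_{d-1}$ so that $\gamma$ replaces $z_s$ by $z_{s+1}$, with indices
modulo $d$. Write $\FF_{q^d}=\fq(\beta)$ and substitute
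$$
z_s=\sum_{t=0}^{d-1}\beta^{tq^s}u_t.
$$
The matrix here is an invertible Vandermonde matrix. Doing this on every cycle
gives an invertible linear substitution $x=Bu$ such that
$(Bu)^q=\gamma B(u^q)$ for all $u\in K^{nr}$. Since $X$ is stable under both
Frobenius and $\Gamma$, this identity shows that $B^{-1}X$ is stable under
Frobenius, and that $B$ maps its $\fq$-points bijectively onto $X_\gamma$.
Like $X$, the set $B^{-1}X$ is irreducible of dimension $n$ and is defined by
$n(r-1)$ equations of degree at most $n$. The Lang--Weil estimate gives
\begin{equation}\label{eq:count}
\#X_\gamma=q^n+O_{n,r}(q^{n-1/2}).
\end{equation}

On the other hand, if $x\in X_\gamma$ then Frobenius permutes the entries of
$x_1$, so $f_x\in M_n$. The polynomials which are not good account for at most
$(n!)^r rq^{n-1}$ points. If $f$ is good, a point of $X_\gamma$ above $f$ is a
numbering of the roots of each $f+a_i$ under which Frobenius acts as
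$\gamma_i$. Such numberings exist exactly when $\lambda(f+a_i)=\lambda^{(i)}$
for all $i$. Their number is then the order of the centralizer of $\gamma$ in
$\Gamma$, which is $\prod_i p(\lambda^{(i)})^{-1}$. Comparison with
\eqref{eq:count} proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:divq}}
For squarefree $f$, both $\omega(f)$ and $\Omega(f)$ equal the number of parts
of $\lambda(f)$, and $d_k(f)=k^{\omega(f)}$. So a good $f$ is counted by
$S_\alpha(\vec a;n,q)$ exactly when the partitions $\lambda(f+a_i)$ have equally
many parts. Now sum Theorem~\ref{thm:indep} over all $r$-tuples of partitions
with this property. \qed

\section{Repeated values of $\varphi$ over $\fq[T]$}

\subsection{Proof of Theorem~\ref{thm:phiq}}
A squarefree $f\in M_n$ with $\lambda(f)=\lambda$ has
$\varphi(f)=q^n\prod_j(1-q^{-j})^{\lambda_j}$. Suppose that $g\in M_n$ is
squarefree with $\lambda(g)=\mu\neq\lambda$, and let $j$ be least with
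$\lambda_j\neq\mu_j$. Then
$$
\frac{\varphi(f)}{\varphi(g)}=1-(\lambda_j-\mu_j)q^{-j}+O_n(q^{-j-1})\neq1
$$
once $q$ is large in terms of $n$. For such $q$, a good $f$ is therefore counted
by $S_\varphi(\vec a;n,q)$ exactly when all the $\lambda(f+a_i)$ coincide. The
result follows from Theorem~\ref{thm:indep}, because
$W_r(n)=\sum_{\lambda\vdash n}p(\lambda)^r$. The remaining $q$ are covered by
enlarging the implied constant. \qed

\subsection{Discussion}\label{sec:disc}
\emph{Other functions.} The proofs cover the same classes of functions as
\cite{R}. Theorems~\ref{thm:div} and~\ref{thm:divq} hold for any $\alpha$ whose
value at a squarefree $f\in M_n$ determines, and is determined by, $\omega(f)$.
Theorems~\ref{thm:phi} and~\ref{thm:phiq} hold when the same is true of
$\lambda(f)$ for all large $q$. An example is
$\sigma_s(f)=\sum_{d\mid f}q^{s\deg d}$ with $\operatorname{Re}s\neq0$. The
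ratio above then becomes $1+(\lambda_j-\mu_j)z^j+O_n(|z|^{j+1})$, where
$z=q^{\pm s}$ with the sign chosen so that $z\to0$.

\emph{Small degrees.} The case $n=1$ is trivial. Otherwise the assumption
$n\geq3$ was used only in Lemma~\ref{lem:deg}. For $n=2$ and odd $q$ the lemma
holds with $g=(T-u)^2$ for all but finitely many $u\in K$, since
$g+bT+c$ has discriminant $b^2-4bu-4c$, a nonzero polynomial in $u$ unless
$b=c=0$. This completes Theorems~\ref{thm:indep}, \ref{thm:divq}
and~\ref{thm:phiq}.

For $n=2$ and even $q$ there are true correlations, as Carmon found
\cite[\S5]{C}. Take $q=4^m$ and let $a_1,\dots,a_4$ be the elements of $\FF_4$.
For $b\neq0$, the polynomial $T^2+bT+c+a_i$ splits exactly when
$\Tr_{\fq/\FF_2}((c+a_i)/b^2)=0$. So the four cycle structures agree exactly
when $b^{-2}$ is orthogonal to $\FF_4$ under the trace pairing. This has
limiting probability $1/4$, whereas $E_4(2)=W_4(2)=1/8$.

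\section{Random permutations}

\subsection{Equally many cycles: proof of \eqref{eq:E}}
Build a uniform permutation by inserting the letters $j=1,\dots,n$ in turn,
each either as a new cycle or directly after one of the $j-1$ earlier letters.
This shows that the number of cycles $\omega_n$ is a sum of independent
Bernoulli variables with means $1/j$. Let $m$ be its mean and $v^2$ its
variance, so that $v^2=\sum_{j\leq n}(j^{-1}-j^{-2})\sim\log n$. By the central
limit theorem for bounded summands, $Z_n=(\omega_n-m)/v$ converges in law to the
Gaussian with density $g(u)=e^{-u^2/2}/\sqrt{2\pi}$. In particular
$\psi_n(t):=\E(e^{itZ_n})\to e^{-t^2/2}$.

For $0\leq p\leq1$ and $|\theta|\leq\pi$ we have
$$
|1-p+pe^{i\theta}|^2=1-4p(1-p)\sin^2(\theta/2)\leq e^{-4p(1-p)\theta^2/\pi^2},
$$
and hence $|\psi_n(t)|\leq e^{-2t^2/\pi^2}$ for $|t|\leq\pi v$. Put
$G_k=\Prob(\omega_n=k)$. By Fourier inversion and dominated convergence,
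$$
\sup_k\Big|vG_k-g\Big(\frac{k-m}v\Big)\Big|\leq
\frac1{2\pi}\int_\R\big|\psi_n(t)\mathbf 1_{|t|\leq\pi v}-e^{-t^2/2}\big|\,dt
\longrightarrow0.
$$
Since $g$ is bounded and continuous and $\sum_kG_k=1$, it follows that
$$
v^{r-1}E_r(n)=\sum_kG_k\,(vG_k)^{r-1}=\E\big(g(Z_n)^{r-1}\big)+o(1)
\longrightarrow\int_\R g(u)^r\,du=c_r.
$$
This proves \eqref{eq:E}, and with it Theorem~\ref{thm:div}. \qed

\subsection{Equal cycle structures: proof of \eqref{eq:W}}
First, $A_r$ is finite, because \eqref{eq:cauchy} gives
$$
A_r=\prod_{j\geq1}\sum_{k\geq0}\frac1{(j^kk!)^r}\leq\prod_{j\geq1}e^{1/j^r}<\infty.
$$
Deleting a part $j$ from $\lambda\vdash n$ leaves an arbitrary
$\mu\vdash n-j$, with $\lambda_j=\mu_j+1$ and
$p(\lambda)=p(\mu)/(j\lambda_j)$. As $n=\sum_jj\lambda_j$, we obtain the
identity
$$
nW_r(n)=\sum_{\lambda\vdash n}\sum_jj\lambda_j\,p(\lambda)^r
=\sum_{j=1}^n\ \sum_{\mu\vdash n-j}\frac{p(\mu)^r}{\big(j(\mu_j+1)\big)^{r-1}}.
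$$
The last inner sum is at most $W_r(n-j)/j^{r-1}$. Equality holds for $j>n/2$,
since then $\mu_j=0$. Therefore $w_n:=n^rW_r(n)$ satisfies
\begin{equation}\label{eq:rec}
w_n=\sum_{0\leq m<n/2}\Big(\frac n{n-m}\Big)^{r-1}W_r(m)+\rho_n,
\end{equation}
where
\begin{equation}\label{eq:rho}
0\leq\rho_n\leq n^{r-1}\sum_{1\leq j\leq n/2}\frac{W_r(n-j)}j
\leq\frac{2^r(1+\log n)}n\max_{m<n}w_m.
\end{equation}
In \eqref{eq:rec}, each factor $(n/(n-m))^{r-1}$ is at most $2^{r-1}$ and tends
to $1$ for fixed $m$. So the sum is at most $2^{r-1}A_r$, and it tends to $A_r$
by dominated convergence. For all large $n$ we thus have
$$
w_n\leq2^{r-1}A_r+\tfrac12\max_{m<n}w_m,
$$
and by induction $w_n$ is bounded. Then \eqref{eq:rho} gives $\rho_n\to0$, so
$w_n\to A_r$. This proves \eqref{eq:W}, and with it Theorem~\ref{thm:phi}. \qed

\begin{thebibliography}{99}

\bibitem{ABR} J. C. Andrade, L. Bary-Soroker and Z. Rudnick,
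\emph{Shifted convolution and the Titchmarsh divisor problem over $\fq[t]$},
Philos. Trans. Roy. Soc. A \textbf{373} (2015); arXiv:1407.2076.

\bibitem{ABT} R. Arratia, A. D. Barbour and S. Tavar\'e,
\emph{Logarithmic combinatorial structures: a probabilistic approach},
European Mathematical Society, 2003.

\bibitem{BS} L. Bary-Soroker,
\emph{Hardy--Littlewood tuple conjecture over large finite fields},
Int. Math. Res. Not. (2014), 568--575.

\bibitem{BSS} L. Bary-Soroker and J. Stix,
\emph{Cubic twin prime polynomials are counted by a modular form},
arXiv:1711.05564.

\bibitem{BBW} S. R. Blackburn, J. R. Britnell and M. Wildon,
\emph{The probability that a pair of elements of a finite group are conjugate},
J. London Math. Soc. \textbf{86} (2012); arXiv:1108.1784.

\bibitem{C} D. Carmon,
\emph{The autocorrelation of the M\"obius function and Chowla's conjecture for
the rational function field in characteristic 2},
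Philos. Trans. Roy. Soc. A \textbf{373} (2015); arXiv:1409.3694.

\bibitem{CR} D. Carmon and Z. Rudnick,
\emph{The autocorrelation of the M\"obius function and Chowla's conjecture for
the rational function field}, Q. J. Math. \textbf{65} (2014), 53--61.

\bibitem{En} A. Entin,
\emph{Monodromy of hyperplane sections of curves and decomposition statistics
over finite fields}, arXiv:1805.05454.

\bibitem{EM} P. Erd\H{o}s and L. Mirsky,
\emph{The distribution of values of the divisor function $d(n)$},
Proc. London Math. Soc. (3) \textbf{2} (1952), 257--271.

\bibitem{EPS} P. Erd\H{o}s, C. Pomerance and A. S\'ark\"ozy,
\emph{On locally repeated values of certain arithmetic functions. II},
Acta Math. Hungar. \textbf{49} (1987), 251--259.

\bibitem{FFGPP} P. Flajolet, \'E. Fusy, X. Gourdon, D. Panario and N. Pouyanne,
\emph{A hybrid of Darboux's method and singularity analysis in combinatorial
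asymptotics}, Electron. J. Combin. \textbf{13} (2006), R103.

\bibitem{GHP} S. W. Graham, J. J. Holt and C. Pomerance,
\emph{On the solutions to $\varphi(n)=\varphi(n+k)$},
Number theory in progress, Vol. 2, de Gruyter, 1999, 867--882.

\bibitem{HM} D. Hast and V. Matei,
\emph{Higher moments of arithmetic functions in short intervals: a geometric
perspective}, arXiv:1604.02067.

\bibitem{HB} D. R. Heath-Brown,
\emph{The divisor function at consecutive integers},
Mathematika \textbf{31} (1984), 141--149.

\bibitem{LW} S. Lang and A. Weil,
\emph{Number of points of varieties in finite fields},
Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem{MPP} G. Matera, M. P\'erez and M. Privitelli,
\emph{Number of rational points of symmetric complete intersections over a
finite field and applications}, arXiv:1510.03721.

\bibitem{R} Z. Rudnick,
\emph{On locally repeated values of arithmetic functions over $\fq[T]$},
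with an appendix by R. Peled, arXiv:1803.08140.

\bibitem{Sh} I. R. Shafarevich,
\emph{Basic algebraic geometry 1}, 3rd ed., Springer, 2013.

\bibitem{W} H. S. Wilf,
\emph{The variance of the Stirling cycle numbers}, preprint, 2005.

\end{thebibliography}

\end{document}
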